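\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\Pick{\mathcal P}
\newcommand\HH{\mathcal H}
\newcommand\OO{\mathcal O}
\newcommand\GG{\mathcal G}
\newcommand\mm{\mathfrak m}
\newcommand\ii{\mathrm i}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\res{res}
\DeclareMathOperator\diag{diag}
\let\phi\varphi

\begin{document}
\title[Boundary interpolation in two variables]{The boundary Carath\'eodory-Fej\'er problem in two variables}
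\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the boundary Carath\'eodory-Fej\'er problem for the Pick class in two variables, for complex data of arbitrary order and without any non-degeneracy hypothesis. A polynomial is the Taylor polynomial of a Pick function analytic at a given real point if and only if an explicit linear matrix inequality is feasible. A solvable problem has a rational solution of bounded degree, and we give a criterion for uniqueness. In three or more variables no criterion by linear matrix inequalities exists.
\end{abstract}

\keywords{Pick class, bidisc, boundary interpolation, Hankel matrix, realization, polynomial hull.}
\maketitle

\section{Introduction}

The \emph{boundary Carath\'eodory-Fej\'er problem} asks which polynomials occur as Taylor polynomials, at a real point, of analytic functions with non-negative imaginary part on the upper half plane $\Pi$. The question originates with Nevanlinna. Agler, Lykova and Young \cite{ALY} answered it for arbitrary complex data, with criteria for existence and uniqueness in terms of a Hankel matrix. Bolotnikov \cite{Bol} obtained parallel results for the disc.

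Here we treat the same question in two variables. The \emph{Pick class} $\Pick_d$ consists of the analytic functions $f$ on $\Pi^d$ such that $\im f\ge0$. A translation moves any real node to the origin.

\medskip
\noindent{\bf Problem $\partial CF\Pick_2$}:\quad
{\em Given $n\ge1$ and complex numbers $a=(a_\al)$, indexed by the $\al\in\mathbb Z_{\ge0}^2$ with $|\al|\le n$, determine whether there is a function $f\in\Pick_2$ which is analytic at $0$ and satisfies
\[
f(z)=\sum_{|\al|\le n}a_\al z^\al+O(|z|^{n+1}).
\]}

As in \cite{ALY}, a solvable problem is called \emph{determinate} or \emph{indeterminate} according as its solution is unique or not. The part of the Hankel matrix is played by a pair of matrices. Let $e_1=(1,0)$ and $e_2=(0,1)$.

\begin{definition}\label{pair}
Let $K_1,K_2$ be positive semi-definite matrices indexed by $\{\al:|\al|\le n-1\}$. An entry is read as $0$ if one of its indices has a negative component. For $1\le|\al|,|\beta|\le n-1$ put
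\begin{align*}
M(\al,\beta)&=K_1(\al,\beta)+K_2(\al,\beta),\\
H(\al,\beta)&=K_1(\al-e_1,\beta)+K_2(\al-e_2,\beta),\\
N(\al,\beta)&=K_1(\al-e_1,\beta-e_1)+K_2(\al-e_2,\beta-e_2).
\end{align*}
We call $K=(K_1,K_2)$ a \emph{Hankel pair for $a$} if
\begin{enumerate}
\item[(i)] $a_\al=K_1(0,\al-e_1)+K_2(0,\al-e_2)$ for $1\le|\al|\le n$;
\item[(ii)] $\im H=(H-H^*)/2\ii\ge0$;
\item[(iii)] $\ker N\subset\ker M$.
\end{enumerate}
\end{definition}

Condition (iii) holds exactly when $\left[\begin{smallmatrix}N&M\\M&X\end{smallmatrix}\right]\ge0$ for some matrix $X$. Thus the Hankel pairs form a convex set, and their existence is the feasibility of a linear matrix inequality of size $O(n^2)$. In Section \ref{criterion} we attach to each Hankel pair an explicit rational function $f_K$.

\begin{theorem}\label{main}
Let $n\ge1$ and let $a=(a_\al)_{|\al|\le n}$ be complex numbers.
\begin{enumerate}
\item[\rm(1)] If $\im a_0<0$ then Problem $\partial CF\Pick_2$ has no solution. If $\im a_0>0$ then it is solvable and indeterminate.
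\item[\rm(2)] If $a_0$ is real then the problem is solvable if and only if there is a Hankel pair for $a$. For every such pair, $f_K$ is a rational solution of degree at most $n(n+1)/2$ in each variable.
\item[\rm(3)] Let $a_0$ be real and let $K$ lie in the relative interior of the set of Hankel pairs. The problem is determinate if and only if $f_K$ is a real rational function.
\end{enumerate}
\end{theorem}

The difficult assertion is necessity in (2). It follows from the next theorem, in which \emph{$n$-jet} means Taylor polynomial of degree $n$ at $0$.

\begin{theorem}\label{approx}
Let $f\in\Pick_2$ be analytic at $0$, with $f(0)$ real, and let $n\ge1$. Then $f$ is a locally uniform limit on $\Pi^2$ of functions which have the same $n$-jet as $f$ and are of the form
\begin{equation}\label{form}
f(0)+\ip{Z(1-AZ)^{-1}v}{v},\qquad Z=z_1P_1+z_2P_2.
\end{equation}
Here $v$ is a vector in a finite-dimensional Hilbert space, $P_1$ and $P_2$ are complementary orthogonal projections, and $\im A\ge0$.
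\end{theorem}

Much is known about the boundary behaviour of functions in $\Pick_2$, largely through Agler's realization theorem \cite{Ag}. The first order theory is due to Agler, McCarthy and Young \cite{AMY1}. Agler and McCarthy \cite{AM} characterised the \emph{real} polynomials which occur as \emph{non-tangential} expansions of odd order; see also Pascoe \cite{Pas}. Definition \ref{pair} is modelled on \cite[Theorem 5.1]{AM}. For functions that are real on an open subset of $\R^2$, models and realizations at the boundary are studied in \cite{AMY2,BK,BPT}.

A solution of Problem $\partial CF\Pick_2$ need not be real near the node. In that case the kernels given by Agler's theorem do not continue to the node, even in one variable. Moreover, $\im f$ may vanish along transcendental curves through the node, and nothing is assumed about $f$ on the rest of the boundary. Most of our work goes into replacing such a function by a better one with the same $n$-jet.

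The plan of the paper is as follows. Section \ref{realizations} introduces regular realizations, and Section \ref{interior} treats the case $\im a_0>0$. In Section \ref{hermitian} we realize matrix functions that are Hermitian near the node. In Section \ref{relaxed} we find rational solutions of a relaxed problem, in which a singularity at the node is permitted. These are used in Section \ref{contact} to produce a solution whose imaginary part has a rational lower bound. Theorem \ref{approx} is proved in Section \ref{rational}, and Theorem \ref{main} in Section \ref{criterion}. Section \ref{three} shows that the criterion has no analogue for $d\ge3$, and Section \ref{conclusion} makes some comparisons with earlier work.

We identify $\Pi^2$ with the bidisc $\D^2$ through $\la_j=(z_j-\ii)/(z_j+\ii)$, and use both systems of coordinates. The \emph{node} is the point $z=0$, that is, $\la=(-1,-1)$. The \emph{Cayley transform} of $F$ is $(1+\ii F)(1-\ii F)^{-1}$. An operator is \emph{dissipative} if its imaginary part is positive semi-definite, and a \emph{Schur function} is an analytic function of norm at most $1$. We write $\OO$ for the ring of analytic germs at the node, $\mm$ for its maximal ideal, and $h^\sharp(z)=\overline{h(\bar z)}$. A germ is \emph{real} if $h=h^\sharp$.

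We often use the following \emph{minimum principle}: if $F$ is analytic on the polydisc, and $\im F$ is bounded below and has non-negative radial limits almost everywhere on the torus, then $\im F\ge0$. To see this, consider the bounded function $e^{\ii F}$.

\section{Regular realizations}\label{realizations}

A \emph{regular realization} of a $k\times k$ matrix function $F$ on $\Pi^2$ is a formula
\begin{equation}\label{real}
F(z)=D+C(Z^{-1}-A)^{-1}B,\qquad Z=z_1P_1+z_2P_2.
\end{equation}
Here $P_j$ projects a separable Hilbert space $\HH=\HH_1\oplus\HH_2$ onto $\HH_j$, and the \emph{system matrix} $\left[\begin{smallmatrix}D&C\\B&A\end{smallmatrix}\right]$ is a \emph{bounded} dissipative operator on $\C^k\oplus\HH$.

Such an $F$ is analytic at $0$. It is the Schur complement of the $(2,2)$ block in $\left[\begin{smallmatrix}D&C\\B&A-Z^{-1}\end{smallmatrix}\right]$. Schur complements of dissipative operators are dissipative, so $\im F\ge0$ on $\Pi^2$. Sums and direct sums of functions with regular realizations have regular realizations. If $F=[F_{ij}]_{i,j=1}^2$ has one and $F_{22}(0)$ is invertible, then so does $F_{11}-F_{12}F_{22}^{-1}F_{21}$, because two Schur complements may be formed in either order.

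When $k=1$ and $D$ is real, dissipativity forces $C=B^*$, and \eqref{real} has the form \eqref{form}. Write $(1-AZ)^{-1}v=\sum u_\al z^\al$. Then $u_0=v$, and for $\al\ne0$ the Taylor coefficients $a_\al$ of $F$ are given by
\begin{equation}\label{recursion}
\xi_\al=P_1u_{\al-e_1}+P_2u_{\al-e_2},\qquad u_\al=A\xi_\al,\qquad a_\al=\ip{\xi_\al}{v}.
\end{equation}

\begin{lemma}\label{compress}
Theorem \ref{approx} holds if $f$ has a regular realization.
\end{lemma}

\begin{proof}
Compress $A$ to finite-dimensional subspaces $\HH_1'\oplus\HH_2'$ which contain the $P_ju_\al$ for $|\al|\le n-1$ and increase to a dense subspace. By \eqref{recursion} the $n$-jet does not change. The compressions converge strongly to $A$, and their resolvents in \eqref{real} are uniformly bounded on compact subsets of $\Pi^2$.
\end{proof}

\section{An interior target value}\label{interior}

\begin{proposition}\label{free}
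If $\im a_0>0$ then Problem $\partial CF\Pick_2$ has a solution with a finite-dimensional regular realization.
\end{proposition}

\begin{proof}
Let $\HH$ have coordinates $y_\al$, $1\le|\al|\le n$. For each $\al$ choose $j=j(\al)$ with $\al_j>0$, and assign the coordinate $y_\al$ to $\HH_j$. Define $(A_0y)_\al=\eps y_{\al-e_{j(\al)}}$, with $y_0=0$ and with $\eps>0$ so small that $\|A_0\|\le\frac12$. Put $A=\ii+A_0$. Let $B$ have coordinates $\eta>0$ for $|\al|=1$ and $0$ otherwise. Then $(Z^{-1}-A)^{-1}B$ has coordinates $\eta\eps^{|\al|-1}w^\al$, where $w_j=z_j/(1-\ii z_j)$. These form a basis of $\mm/\mm^{n+1}$.

Take $D=a_0$. If $\eta$ is small, the system matrix is dissipative for every sufficiently small row $C$. We can therefore realize the data $(t^{|\al|}a_\al)$ for some $t>0$. Finally, the substitution $z\mapsto z/t$ preserves the existence of a regular realization.
\end{proof}

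\section{Functions that are Hermitian near the node}\label{hermitian}

We recall a consequence of Nevanlinna's integral formula and Naimark's dilation theorem. Let $F$ be an operator-valued Pick function of one variable which is analytic for $|z|<r$, bounded there by $C$, and Hermitian on $(-r,r)$. Then
\begin{equation}\label{nev}
F(z)=D+B^*(z^{-1}-A)^{-1}B,
\end{equation}
where $D,A$ are Hermitian, $\|D\|\le C$, $\|B\|^2\le C/r$ and $\|A\|\le1/r$. We may assume that the ranges of the $A^jB$ have dense span.

Bickel, Pascoe and Tully-Doyle \cite{BPT} obtained realizations that continue across the boundary for quasi-rational functions, by an analysis of slices. We need the following local statement. Its proof treats one variable at a time, as in Kummert's method \cite{Kn}.

\begin{proposition}\label{herm}
Let $F$ be a $k\times k$ analytic function on $\Pi^2$ with $\im F\ge0$. If $F$ is analytic at $0$ and Hermitian on a real neighbourhood of $0$, then $F$ has a regular realization.
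\end{proposition}

\begin{proof}
Let $\Phi$ be the Cayley transform of $F$. By Agler's theorem \cite{Ag}, $\Phi$ is the transfer function of a unitary colligation in $\la_1,\la_2$. On eliminating the first state space we obtain a Schur function $S(\la_1)$, with values acting on a separable space $\C^k\oplus\HH$, such that
\begin{equation}\label{slice}
\Phi(\la)=S_{11}+\la_2S_{12}(1-\la_2S_{22})^{-1}S_{21}.
\end{equation}

Let $\mathcal M$ be the closed span in $H^2(\HH)$ of the functions $\la_1^iS_{22}^jS_{21}\xi$, where $\xi\in\C^k$. By the Beurling-Lax-Halmos theorem, $\mathcal M=\Theta H^2(\HH_2)$ with $\Theta$ inner. Multiplication by $S$ leaves $H^2(\C^k)\oplus\mathcal M$ invariant. Hence $S(1\oplus\Theta)=(1\oplus\Theta)S'$ for a Schur function $S'$, which also satisfies \eqref{slice}. Replace $S$ by $S'$. The functions above now span $H^2(\HH_2)$. Consequently, at almost every point of $\T$, the ranges of the $S_{22}^jS_{21}$ span $\HH_2$.

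Suppose that $F$ is bounded and analytic for $|z_1|,|z_2|<r$ and Hermitian at the real points of this set. Fix $z_1=x\in(-r,r)$ at which $S$ has a strong non-tangential limit with the spanning property. Put $h(\mu)=(1-\mu S_{22})^{-1}S_{21}$ and regard $\Phi$ as a function of $\mu=\la_2$. Then
\begin{equation}\label{graph}
S\begin{bmatrix}1\\ \mu h(\mu)\end{bmatrix}=\begin{bmatrix}\Phi(\mu)\\h(\mu)\end{bmatrix}.
\end{equation}
With $\delta(\mu)=(1-S^*S)^{1/2}\left[\begin{smallmatrix}1\\ \mu h(\mu)\end{smallmatrix}\right]$ it follows that
\[
1-\Phi(\nu)^*\Phi(\mu)=(1-\bar\nu\mu)h(\nu)^*h(\mu)+\delta(\nu)^*\delta(\mu).
\]
The bounded analytic function $\delta$ tends to $0$ on an arc, so $\delta=0$. Thus $\Phi$ determines $h(\nu)^*h(\mu)$. By \eqref{graph} and the spanning property, it determines $S$ up to unitary equivalence.

The Cayley transform of the Hermitian system matrix $M_x$ in \eqref{nev} for $F(x,\cdot)$ also satisfies \eqref{graph} and has the spanning property. Indeed the equation $M_x(\eta,y)=(F\eta,y/z_2)$ transforms into \eqref{graph} applied to $(1-\ii F)\eta$, with state $(1+\ii/z_2)y$. Therefore, for almost every $x\in(-r,r)$, the value of $S$ is unitarily equivalent to the Cayley transform of $M_x$. As the $M_x$ are uniformly bounded, these values are unitary and satisfy $\re(1+S)\ge c$ for a fixed $c>0$.

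By the Poisson formula, $\re(1+S)$ is at least $c$ times the harmonic measure of $(-r,r)$ throughout $\Pi$. Hence $M(z_1)=\ii(1-S)(1+S)^{-1}$ is a Pick function which is bounded near $0$ and has Hermitian boundary values there. It is analytic at $0$ by reflection. Equation \eqref{slice} becomes
\[
F(z)=M_{11}(z_1)+M_{12}(z_1)(z_2^{-1}-M_{22}(z_1))^{-1}M_{21}(z_1).
\]
Substitution of the formula \eqref{nev} for $M$ gives a regular realization.
\end{proof}

\section{A relaxed problem}\label{relaxed}

In Sections \ref{relaxed}--\ref{rational}, $f\in\Pick_2$ is analytic at $0$ and $f(0)=0$. We write $\phi$ for its Cayley transform and put
\[
J=(f-f^\sharp)/2\ii\in\OO.
\]
On $\R^2$ we have $J=\im f\ge0$. A non-negative real analytic germ in two variables is a sum of two squares of real analytic germs \cite{BR}. Hence $J=\psi\psi^\sharp$ for some $\psi\in\OO$.

A \emph{kernel} is a power series in $z$ and $\bar w$. Fix $N\ge1$. We \emph{truncate} a kernel by discarding the terms of degree greater than $N$ in $z$ or in $\bar w$. A truncated kernel is \emph{positive} if its matrix of coefficients is positive semi-definite.

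\begin{theorem}\label{formal}
For every $N$ there are positive truncated kernels $K_0,K_1,K_2$ such that, after truncation,
\[
f(z)-\overline{f(w)}=2\ii K_0+(z_1-\bar w_1)K_1+(z_2-\bar w_2)K_2.
\]
\end{theorem}

The proof is by duality. The left side of the next equation vanishes when $\bar w=z$, so there are convergent Hermitian kernels $L_j$ with
\begin{equation}\label{L}
f(z)-\overline{f(w)}-2\ii\psi(z)\overline{\psi(w)}=\sum_j(z_j-\bar w_j)L_j.
\end{equation}
Call a pair $(\Gamma_1,\Gamma_2)$ of positive linear functionals on truncated kernels \emph{admissible} if
\begin{equation}\label{adm}
\Gamma_1((z_2-\bar w_2)G)=\Gamma_2((z_1-\bar w_1)G)\quad\text{for every }G.
\end{equation}
Call it \emph{definite} if, in addition, $\ip hk=(\Gamma_1+\Gamma_2)(h(z)\overline{k(w)})$ is an inner product on $\OO/\mm^{N+1}$. Definite pairs exist. For $t\in(0,\infty)^2$ the functionals $\Gamma_j(h\bar k)=t_j\sum_{\nu\le N}h_\nu(t)\overline{k_\nu(t)}$ are admissible, where $h_\nu$ is the homogeneous part of degree $\nu$. A sum over $N+1$ different directions is definite.

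To a definite pair we attach a matrix pencil, as in Liv\v sic's theory of commuting operators \cite{LKMV}. Write $\Gamma_j(h\bar k)=\ip{\sigma_jh}k$, so that $\sigma_j\ge0$ and $\sigma_1+\sigma_2=1$. Let $T_j$ be multiplication by $z_j$ on $\OO/\mm^{N+1}$, and let $T=T_1+T_2$. Equation \eqref{adm} says that $\gamma=\sigma_2T_1-\sigma_1T_2$ is Hermitian. For $s\in\C$ put
\[
Z_1(s)=s\sigma_1+\gamma,\qquad Z_2(s)=s\sigma_2-\gamma=s-Z_1(s).
\]
These matrices commute, and
\begin{equation}\label{pencil}
Z_j(s)=T_j+\sigma_j(s-T).
\end{equation}

Let $r>0$ be so small that the series in \eqref{L} converge on polydiscs of radius $3r$. Assume that
\begin{equation}\label{gap}
\gamma\text{ has no eigenvalue with modulus in }[r/2,2r].
\end{equation}
For $h$ analytic on the polydisc of radius $2r$, and for $|s|<r/2$, define
\[
h[s]=\frac1{2\pi\ii}\int_{|\zeta|=r}h(\zeta,s-\zeta)(\zeta-Z_1(s))^{-1}d\zeta .
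\]
This calculus is multiplicative, $1[s]$ is a Riesz projection, and $h[\bar s]^*=h^\sharp[s]$. Put
\[
e(s)=(s-T)^{-1}1,\qquad \widehat h(s)=h[s]e(s),\qquad E=\widehat\psi .
\]
For a meromorphic vector function $b$, let $b_-$ be its principal part at $0$. Write $(b,c)=\res_0\ip{b(s)}{c(\bar s)}$. Let $\mathcal C$ be the upper semicircle from $-r/4$ to $r/4$.

\begin{lemma}\label{residue}
With this notation,
\[
\Gamma_1(L_1)+\Gamma_2(L_2)\ge \mathcal Q(E):=\frac1\pi\re\int_{\mathcal C}\ip{E(s)}{E(\bar s)}\,ds+2\im(E,E_-).
\]
\end{lemma}

\begin{proof}
By \eqref{pencil},
\[
(\zeta-Z_1)^{-1}(s-T)^{-1}=(s-T)^{-1}(\zeta-T_1)^{-1}+(\zeta-Z_1)^{-1}\sigma_1(\zeta-T_1)^{-1}.
\]
Integrate, and note that $h(T_1,s-T_1)-h(T_1,T_2)$ is divisible by $s-T$. We obtain
\begin{equation}\label{principal}
\widehat h_-(s)=(s-T)^{-1}h.
\end{equation}
In particular $e'=e-\widehat1$ is analytic at $0$.

Define $\Lambda(h\bar k)=(\widehat h,\widehat k_-)$. Since $\Lambda(z^\al\bar w^\beta)=O((2r)^{|\al|+|\beta|})$, we may apply $\Lambda$ termwise to \eqref{L}. By \eqref{pencil} and \eqref{principal},
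\[
\Lambda((z_j-\bar w_j)h\bar k)=\big(\widehat h,(Z_j-T_j)(s-T)^{-1}k\big)=(\widehat h,\sigma_jk)=\Gamma_j(h\bar k).
\]
Also $(\widehat1,\widehat f_-)=-(e',\widehat f_-)=-(e',\widehat f)=0$, because $1[s]e'(s)=0$. Hence, if $H(s)=\ip{f[s]e(s)}{e(\bar s)}$,
\begin{equation}\label{first}
\Gamma_1(L_1)+\Gamma_2(L_2)=\re\res_0H+2\im(E,E_-).
\end{equation}
Now $H-H^\sharp=2\ii\ip{E(s)}{E(\bar s)}$. Comparing $\mathcal C$ with its reflection gives
\begin{equation}\label{second}
\im\int_{\mathcal C}H\,ds=\re\int_{\mathcal C}\ip{E(s)}{E(\bar s)}\,ds-\pi\re\res_0H .
\end{equation}
It remains to show that the left side of \eqref{second} is at most $0$.

As $t\uparrow1$, the functions $f(t\la)$ converge to $f$ uniformly for $|z_j|\le2r$. For this inequality we may therefore assume that $f$ is analytic on the closed bidisc. If $\im s\ge0$, then $f(Z(s))$ is an absolutely convergent power series in the commuting contractions $(Z_j-\ii)(Z_j+\ii)^{-1}$. It is thus bounded, and it is dissipative for real $s$ by the spectral theorem. For $\im s\ge0$ and $0<|s|\le r/4$,
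\[
\ip{f(Z(s))e(s)}{e(\bar s)}=H(s)+\ip{f(Z(s))e'(s)}{e'(\bar s)}.
\]
The left side is $O(|s|^{-2})$ at infinity, and the last term has no pole. Cauchy's theorem gives
\[
-\int_{\mathcal C}H\,ds=\int_{\R\setminus[-r/4,r/4]}\ip{f(Z)e}e\,ds+\int_{-r/4}^{r/4}\ip{f(Z)e'}{e'}\,ds.
\]
Both terms on the right have non-negative imaginary part.
\end{proof}

Put $\kappa=\sum_{|\al|\le N}z^\al\bar w^\al$.

\begin{lemma}\label{uniform}
There is $C>0$ such that $\sum_j\Gamma_j(L_j+C\psi\bar\psi\kappa)\ge0$ for every admissible pair.
\end{lemma}

\begin{proof}
Suppose not. Definite pairs are dense among admissible pairs, so for each $\eps>0$ the inequality with $C=1/\eps$ fails for a definite pair. The conditions on the pair are semialgebraic, so we may choose it semialgebraically in $\eps$. Use the orthonormal bases given by the Gram-Schmidt process. By Puiseux's theorem, after $\eps$ is replaced by a power $\eps^k$, the entries of $T_j,\sigma_j,\gamma$ and of the vector $1$ are meromorphic at $\eps=0$.

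The eigenvalues of $\gamma$ have limits in $[-\infty,\infty]$. Hence some small $r$ satisfies \eqref{gap} for all small $\eps>0$. The matrices $\sigma_1$ and $R=(r-\gamma)^{-1}$ are bounded for such $\eps$, so they are analytic at $\eps=0$. We have
\[
(\zeta-Z_1(s))^{-1}=\big(1+R(\zeta-r-s\sigma_1)\big)^{-1}R.
\]
The first factor on the right equals $1-(\zeta-Z_1)^{-1}(\zeta-r-s\sigma_1)$, which remains bounded as $\eps\downarrow0$ when $|\zeta|=r$ and $|s|\le r/3$. The resolvent is therefore jointly analytic up to $\eps=0$. It follows that either $E$ vanishes identically in $(s,\eps)$, or
\[
E(s)=\eps^m\big(E^0(s)+O(\eps)\big)
\]
uniformly on $|s|=r/4$. Here $m\in\mathbb Z$, and $s^{N+1}E^0$ is analytic for $|s|\le r/4$ and not identically zero.

By \eqref{principal}, $\sum_j\Gamma_j(\psi\bar\psi\kappa)=\sum_{|\al|\le N}\|z^\al\psi\|^2\ge c\|E_-\|_\infty^2$, where the supremum is over $|s|=r/4$ and $c>0$ is independent of $\eps$. Lemma \ref{residue} now gives
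\[
\mathcal Q(E)+c\eps^{-k}\|E_-\|_\infty^2<0.
\]
Thus $E\ne0$. Divide by $\eps^{2m}$ and let $\eps\downarrow0$ to obtain $E^0_-=0$ and $\mathcal Q(E^0)\le0$. But then $E^0$ is analytic, and $\pi\mathcal Q(E^0)=\int_{-r/4}^{r/4}\|E^0\|^2ds>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
Consider the sum of the cone of pairs of positive kernels and the space of pairs $((z_2-\bar w_2)G,-(z_1-\bar w_1)G)$ with $G$ skew-Hermitian. Since a definite pair exists, the two sets meet only at $0$, so their sum is closed. Its dual cone consists of the admissible pairs. By Lemma \ref{uniform} the sum contains $(L_j+C\psi\bar\psi\kappa)_{j=1,2}$. Thus, for some positive $K_j'$,
\[
f(z)-\overline{f(w)}=\psi\bar\psi\Big(2\ii-C\sum_j(z_j-\bar w_j)\kappa\Big)+\sum_j(z_j-\bar w_j)K_j'.
\]
Average the identity
\[
2\ii=2\ii e^{\ii\xi\cdot(z-\bar w)}+\sum_j(z_j-\bar w_j)\,2\xi_j\int_0^1e^{\ii t\xi\cdot(z-\bar w)}dt
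\]
over $\xi\in[0,b]^2$. This gives $2\ii=2\ii k_0+\sum(z_j-\bar w_j)k_j$ with positive definite truncated kernels. For $j=1,2$ they scale as $k_j^{(b)}(z,w)=b\,k_j^{(1)}(bz,bw)$, so $k_j\ge C\kappa$ when $b$ is large. Take $K_0=\psi\bar\psi k_0$ and $K_j=K_j'+\psi\bar\psi(k_j-C\kappa)$.
\end{proof}

Let $\GG_N$ be the convex set of rational Schur functions $g$ on $\Pi^2$ such that $(g-\phi)(\ii st)=O(s^N)$ as $s\downarrow0$, for each $t\in(0,\infty)^2$. Its members may be singular at the node.

\begin{corollary}\label{weak}
$\GG_N$ is non-empty for every $N$.
\end{corollary}

\begin{proof}
After Cayley transformation, Theorem \ref{formal} becomes
\[
1-\phi(z)\overline{\phi(w)}=\ip{u_0(z)}{u_0(w)}+\sum_j\big(1-\la_j(z)\overline{\la_j(w)}\big)\ip{u_j(z)}{u_j(w)}
\]
up to truncation, with vector polynomials $u_j$. Write $u=u_1\oplus u_2$ and $\la=\la_1P_1+\la_2P_2$. Comparison of the Gram matrices of the coefficients yields a contractive matrix $V$ with $V(1,\la u)=(\phi,u)+O(|z|^{N+1})$. Let $g=V_{11}+V_{12}\la(1-V_{22}\la)^{-1}V_{21}$. At $z=\ii st$ the inverse has norm $O(1/s)$, so $g\in\GG_N$.
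\end{proof}

\section{Contact curves and solutions with a margin}\label{contact}

We say that $f$ has a \emph{margin} if there is a real polynomial $q\ne0$ with the following two properties. First, $J/q^2$ belongs to $\OO$ and is positive on a punctured real neighbourhood of $0$. Secondly, for each neighbourhood $U$ of $0$ there are $c,k>0$ such that
\begin{equation}\label{margin}
\im f(x)\ge c\,q(x)^2(1+|x|^2)^{-k}\quad\text{a.e. on }\R^2\setminus U.
\end{equation}

\begin{theorem}\label{opening}
Suppose $J\ne0$, and let $n\ge1$. There is a function $\Delta$, analytic on $\Pi^2$ and at $0$, with $\Delta\in\mm^{n+1}$, such that $f+t\Delta$ belongs to $\Pick_2$ and has a margin for all small $t>0$.
\end{theorem}

We use Stolzenberg's theorem \cite{St} in the following form. Let $X\subset\C^2$ be compact and polynomially convex, and let $Y$ be a finite union of compact smooth curves. Then the part of the polynomial hull of $X\cup Y$ outside $X\cup Y$ is either empty or a purely one-dimensional analytic subset of $\C^2\setminus(X\cup Y)$. If it is empty, every continuous function on $X\cup Y$ which is a uniform limit of polynomials on $X$ is such a limit on $X\cup Y$. We apply this in the coordinates $\la$.

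An irreducible curve germ at $z=0$ is a \emph{real branch} if its real points accumulate at $0$. It then has an injective parametrization $z(s)$ which is real exactly for real $s$. Call the branch \emph{inward} if, possibly after the change $s\mapsto-s$, we have $\im z_1(s),\im z_2(s)\ge0$ for all small $s\in\Pi$. Each $z_j(s)$ then vanishes identically or has positive derivative at $0$. So an inward branch is smooth and has a tangent vector in $[0,\infty)^2$.

Since $J\ge0$ on $\R^2$, it vanishes to even order along each real branch. Write
\[
J=p^2J_1,
\]
where $p$ is a real germ all of whose branches are inward, and $J_1$ has no inward branch.

The next lemma belongs to the local theory of stable polynomials; compare \cite{BKPS}.

\begin{lemma}\label{stable}
Write $g\in\GG_N$ as $P/Q$, with $P,Q$ coprime polynomials in $\la$. Then $Q$ has finitely many zeros in $\overline\D^2$. If $Q_\mu(z)$ is its lowest homogeneous term at the node, of degree $\mu$, then $Q_\mu$ has no zero in $[0,\infty)^2\setminus\{0\}$, and $P-Q\phi\in\mm^{\mu+N}$.
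\end{lemma}

\begin{proof}
As $|P|\le|Q|$ on $\overline\D^2$, each zero of $Q$ there is a common zero of $P$ and $Q$. By Hurwitz's theorem $Q_\mu$ has no zero in $\Pi^2$, and hence none in $(0,\infty)^2$. Suppose $Q_\mu(1,0)=0$. Then $Q$ has a branch tangent to the $z_1$-axis. It is not the axis itself, so it has the form $z_1=s^i$, $z_2=cs^j+\cdots$ with $j>i$ and $c\ne0$. Such a branch meets $\Pi^2$, which is impossible. The other axis is similar. The last assertion follows from the definition of $\GG_N$.
\end{proof}

Thus $g-\phi=O(|z|^N)$ in a complex conic neighbourhood of $[0,\infty)^2\setminus\{0\}$. Fix
\[
N>\operatorname{ord}J+2n.
\]
Since $1-\phi\phi^\sharp$ is a unit times $J$, no $g\in\GG_N$ satisfies $gg^\sharp=1$.

\begin{lemma}\label{least}
There are $g=P/Q\in\GG_N$ and a real polynomial $q\ne0$ such that $G=\ii(Q-P)/(Q+P)$ has the following properties.
\begin{enumerate}
\item[\rm(a)] $q$ divides $p$ in $\OO$. Along each branch of $q$ at $0$, the function $G-G^\sharp$ vanishes at least to the order of $q^2$.
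\item[\rm(b)] $G$ satisfies \eqref{margin}.
\item[\rm(c)] $Q+P$ has no zeros in a punctured neighbourhood of the node in $\overline\D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be an irreducible algebraic curve with infinitely many points on $\T^2$. Denote by $m_W(g)$ the order of vanishing of $1-gg^\sharp$ along $W$. It is even, since $1-gg^\sharp=1-|g|^2\ge0$ on $\T^2$. Call $W$ a \emph{contact curve} of $g$ if $m_W(g)>0$. Choose $g\in\GG_N$ to minimize $\sum_Wm_W(g)$. By concavity of $1-|g|^2$, we have $m_W(\frac12(g+g'))\le\min\{m_W(g),m_W(g')\}$. Therefore
\begin{equation}\label{minimal}
m_W(g)\le m_W(g')\quad\text{for all $W$ and all }g'\in\GG_N.
\end{equation}

Reflection in $\T^2$ induces an antiholomorphic involution of the compact normalization of $W$. Call $W$ \emph{separating} if $|\la_1|,|\la_2|\le1$ on some component of the complement of the fixed set. (Apart from lines, these are the distinguished varieties of \cite{AMd}.) The complement then has exactly two components, which the involution interchanges. By the maximum principle every point over the node is fixed, and a half disc at that point lies in the first component. So every branch of a separating curve at the node is real and inward.

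We claim that all contact curves of $g$ are separating. Let $\tau$ be the trigonometric polynomial $\prod|P_W|^{m_W(g)}$, where $W$ runs over the separating contact curves and $P_W(\la)$ defines $W$. Let $Y$ be the part of $\T^2$ on the remaining contact curves. There is a finite set $X\subset\T^2$, containing the node and the isolated points of $Y$, such that $(1-|g|^2)/\tau$ is continuous and positive off $X\cup Y$.

The hull of $X\cup Y$ lies in the union of $X$ and the non-separating contact curves. If it were larger than $X\cup Y$, then by Stolzenberg's theorem it would contain the image of a whole component of the complement of the fixed set for one of these curves. That curve would be separating. Hence $X\cup Y$ is polynomially convex.

Choose a non-negative trigonometric polynomial $\theta$ which vanishes exactly on $X$, to order at least $N$. Choose a monomial $\la^\beta$ such that $\tau\theta\la^\beta$ is a polynomial. By Stolzenberg's theorem there is a polynomial $h$ with $|\la^\beta h-1|<\frac12$ on a neighbourhood of $X\cup Y$ in $\T^2$. Put $\omega=\tau\theta\la^\beta h$. On that neighbourhood, $|1-\eps\omega|^2\le1-c\eps|\omega|$ for small $\eps>0$. Outside it, $1-|g|^2\ge c\tau$. So for small $\eps$ the function $g(1-\eps\omega)$ lies in $\GG_N$ and has only separating contact curves. The claim follows from \eqref{minimal}.

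Let $q(z)$ be a real polynomial defining the contact curves, other than the lines $z_j=\infty$, with multiplicities $m_W(g)/2$. Consider a branch of such a curve $W$ at the node, and choose local coordinates $(s,y)$ in which it is $y=0$. For any $N'\ge N$, Corollary \ref{weak} supplies $g'\in\GG_{N'}\subset\GG_N$. By Lemma \ref{stable}, $g'g'^\sharp-\phi\phi^\sharp=O(|s|^{N'})$ in a region $|y|\le c|s|$. By \eqref{minimal} and Cauchy's estimates, $\partial_y^j(1-\phi\phi^\sharp)(s,0)=O(|s|^{N'-j})$ for $j<m_W(g)$. Since $N'$ is arbitrary, $J$ vanishes to order at least $m_W(g)$ along the branch. Thus $q$ divides $p$.

The lowest term of $Q+P$ is $2Q_\mu$. Hence, near the node, $Q+P$ does not vanish on the branches of $q$ except possibly at the node. This completes (a), because $G-G^\sharp=2\ii(1-gg^\sharp)/((1+g)(1+g^\sharp))$. It also gives (c), because all but finitely many zeros of $Q+P$ in $\overline\D^2$ lie on contact curves. For a regular point of $g$ in $\T\times\D$ or $\D\times\T$, this last fact follows from the maximum principle.

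Finally, $(1-|g|^2)/q^2$ is a rational function which is positive and continuous on $\R^2$ outside a finite set. By the \L ojasiewicz inequality it has a power lower bound at each exceptional point and at infinity. Multiply $q$ by high powers of the squared distances to the exceptional points other than $0$. This does not affect (a) or (c), and (b) follows from $\im G\ge(1-|g|^2)/4$.
\end{proof}

\begin{lemma}\label{local}
There is $e\in\mm^{n+1}$ such that $w=\im(f+e)/q^2$ is real analytic near $0$ in $\R^2$ and positive except possibly at $0$. Moreover
\[
G-f=e+p^2d,\qquad\text{where }(Q+P)d\in\OO.
\]
\end{lemma}

\begin{proof}
Let $m=\operatorname{ord}p^2$. By Lemma \ref{stable}, $(Q+P)(G-f)\in\mm^{\mu+N}$, and the lowest terms of $Q+P$ and $p^2$ are coprime binary forms. They therefore generate all forms of degree at least $\mu+m$. Nakayama's lemma gives
\[
\mm^{\mu+N}=(Q+P)\mm^N+p^2\mm^{\mu+N-m}.
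\]
Thus $G-f=e_0+p^2d_0$, where $e_0\in\mm^N$ and $(Q+P)d_0\in\mm^{\mu+N-m}$. In particular $d_0=O(|x|^{N-m})$ in a real conic neighbourhood of $\pm[0,\infty)^2\setminus\{0\}$. Put
\[
e=e_0+\ii p^2(z_1^2+z_2^2)^n.
\]
By Lemma \ref{least}(a), $q^2$ divides $(f+e)-(f+e)^\sharp$, so $w$ is analytic. For small $x\ne0$ in the cone,
\[
\im(f+e)=\im G+p^2(|x|^{2n}-\im d_0)\ge\im G,
\]
and $w>0$ by Lemma \ref{least}(b). Outside the cone $p^2\ge c|x|^m$, so $\im(f+e)\ge c|x|^{m+2n}-C|x|^N>0$.
\end{proof}

Let $\ell=2+\la_1+\la_2$. On $\overline\D^2$ its real part is positive except at the node. For small $r,\eta>0$ let $B=(1+\eta)\D^2$ and
\[
B_1=B\cap\{\re\ell<3r\},\qquad B_2=B\cap\{\re\ell>r\},\qquad X=\overline{B_1\cap B_2}.
\]
Let $V=\T^2\cap\{\re\ell\le2r\}$, and let $Y$ be the part of $V$ on the real branches of $J_1$.

\begin{lemma}\label{hull}
If $r$ is small, and $\eta$ is small depending on $r$, then $X\cup Y$ is polynomially convex.
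\end{lemma}

\begin{proof}
Let $p_1$ define the union of the real branches of $J_1$. Parametrize them on a disc $|s|\le s_0$ so small that they meet only at the node and $\re\ell$ is monotone on both real radii. Take $r,\eta$ so small that the zeros of $p_1$ in $\overline B_1$ all have parameters $|s|<s_0$.

The set $X$ is convex. Suppose that the analytic set $\mathcal W$ in Stolzenberg's theorem is non-empty. It lies in $\overline B\cap\{\re\ell<r\}$. Apply the maximum principle on $\mathcal W$ to $p_1\exp(-t\ell)$ and let $t\to\infty$. We find that $p_1=0$ on $\mathcal W$. So for one of the branches, $\mathcal W$ contains the image of a component $\Omega$ of
\[
\{s:|s|<s_0,\ \im s\ne0,\ \re\ell(z(s))<r\},
\]
and $\Omega$ is relatively compact in $|s|<s_0$. Since $\re\ell$ is harmonic, $\partial\Omega$ contains a real point at which $\re\ell<r$. Such real points form an interval about $0$. Hence $\Omega$ contains a small upper or lower half disc centred at $0$.

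There are only finitely many components of this kind, and they do not depend on $\eta$. As no branch is inward, each contains a point mapped outside $\overline\D^2$. For small $\eta$ these points are mapped outside $\overline B$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opening}]
Choose $r,\eta$ as in Lemma \ref{hull}. Take them so small that $f,e,p,p/q$ are analytic on $B_1$, that $d$ is analytic near $X$, that $w>0$ on $V\setminus\{0\}$, and that the zeros of $J_1$ in $V\setminus\{0\}$ lie in $Y$. By the \L ojasiewicz inequality there is an integer $L>n$ with $w\ge c|x|^{L-1}$ on $V$.

Let $\chi$ be a continuous function with values in $[0,1]$, equal to $0$ near the node and to $1$ where $\re\ell\ge r$. By Lemma \ref{hull} there are polynomials $h_\nu$ converging to $\chi d/\ell^L$ uniformly on $X\cup Y$. Let $\tilde q=q^2(z_1+\ii)^{-k}(z_2+\ii)^{-k}$. For large $k$ this is a polynomial in $\la$, and $\im G\ge c|\tilde q|$ almost everywhere on $\T^2\setminus V$.

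The functions $(p^2/\tilde q)(\ell^Lh_\nu-d)$ tend to $0$ locally uniformly on $B_1\cap B_2$. The additive Cousin problem is solvable on the polydisc $B=B_1\cup B_2$. By the open mapping theorem for Fr\'echet spaces we may therefore write
\[
p^2(\ell^Lh_\nu-d)=\tilde q\,(k_{2,\nu}-k_{1,\nu}),
\]
where $k_{j,\nu}$ is analytic on $B_j$ and tends to $0$ locally uniformly. Subtracting a Taylor polynomial in $\la$ from both, we arrange that $k_{1,\nu}\in\mm^L$. The formulae
\[
\Delta_\nu=\begin{cases}
e+p^2\ell^Lh_\nu+\tilde qk_{1,\nu}&\text{on }B_1,\\
G-f+\tilde qk_{2,\nu}&\text{on }B_2\cap\D^2
\end{cases}
\]
agree on the overlap, and $\Delta_\nu\in\mm^{n+1}$. For large $\nu$,
\begin{equation}\label{far}
\im(f+\Delta_\nu)\ge\tfrac c2|\tilde q|\quad\text{a.e. on }\T^2\setminus V.
\end{equation}

On $V$ the function $w_\nu=\im(f+\Delta_\nu)/q^2$ is real analytic. A zero of $J/q^2$ in $V\setminus\{0\}$ is either a zero of $p/q$ or a point of $Y$. In these two cases we have, respectively,
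\[
w_\nu=w+o(1)|x|^L,\qquad w_\nu=(1-\chi)w+\chi\,\frac{\im G}{q^2}+o(1)|x|^L,
\]
uniformly as $\nu\to\infty$. Fix $\nu$ so large that $w_\nu>0$ at all these zeros and \eqref{far} holds. Since $w_\nu=w+O(|x|^L)$, we also have $w_\nu>0$ on a punctured neighbourhood of $0$.

Put $\Delta=\Delta_\nu$. By compactness, for all small $t>0$,
\[
\im(f+t\Delta)/q^2=(1-t)J/q^2+tw_\nu>0\quad\text{on }V\setminus\{0\}.
\]
By \eqref{far}, $\im(f+t\Delta)\ge\frac12tc|\tilde q|$ almost everywhere on the rest of $\T^2$. The two formulae for $\Delta$ show that $\im(f+t\Delta)$ is bounded below on $\D^2$. By the minimum principle $f+t\Delta\in\Pick_2$, and it has a margin.
\end{proof}

\section{Rational approximation with a prescribed jet}\label{rational}

A margin allows us to remove the imaginary part of $f$ near the node, and then to apply Proposition \ref{herm}. We first construct an auxiliary function.

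Take a smoothly bounded Jordan domain in $\D$ whose boundary contains $0$ and meets $\T$ exactly in the arc $|\arg\zeta|\le1$. Let $b$ map $\Pi$ conformally onto it, with $b(0)=1$ and $b(\infty)=0$. After a dilation, $|b|=1$ on $[-1,1]$. Put
\[
\rho(z)=\ii\,\frac{1-b(z_1)b(z_2)}{1+b(z_1)b(z_2)},\qquad I_\delta=[-\delta,\delta]^2 .
\]
The denominator is bounded away from $0$. So $\rho$ is a bounded Pick function, continuous up to the boundary, analytic at $0$ and real on $I_1$. Since $b$ is smooth at infinity,
\begin{equation}\label{decay}
|\rho(z)-\ii|\le C(1+|z_1|)^{-1}(1+|z_2|)^{-1}.
\end{equation}

\begin{lemma}\label{cutoff}
Let $m=\sum m_\al z^\al$ be a real germ with $m_0>0$. For small $\delta$ there is a bounded analytic function $B$ on $\Pi^2$, continuous up to the boundary and analytic at $0$, such that
\[
\im B=m\ \text{ on }I_{\delta^2},\qquad \im B\le m\ \text{ on }I_\delta,
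\]
and $|B(z)|\le C\delta$ whenever $\max|z_j|\ge\delta$. Here $C$ is independent of $\delta$.
\end{lemma}

\begin{proof}
Let $\pi_k(\zeta)=\int_0^\zeta(1+t^2)^kdt\big/\int_0^1(1-t^2)^kdt$. This is a real polynomial with $\pi_k(\ii)=\ii$, and $|\pi_k(\zeta)-\ii|\le(C|\zeta-\ii|)^{k+1}$ on the range of $\rho$. Define
\[
B(z)=m_0\big(\ii-\rho(z/\delta^2)\big)+\sum_{\al\ne0}m_\al z^\al\big(\ii-\pi_{|\al|}(\rho(z/\delta))\big).
\]
By \eqref{decay}, the term with index $\al\ne0$ is $O((C\delta)^{|\al|})$, uniformly on $\Pi^2$ and near $0$. The sum is therefore $O(\delta)$, and its imaginary part on $I_\delta$ is $m-m_0$. The first term has imaginary part at most $m_0$, with equality on $I_{\delta^2}$. It is $O(\delta)$ when $\max|z_j|\ge\delta$.
\end{proof}

\begin{proposition}\label{withmargin}
If $f$ has a margin, then it is a locally uniform limit of functions which have regular realizations and the same $n$-jet as $f$.
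\end{proposition}

\begin{proof}
Choose $L$ with $J/q^2\ge c|x|^{2L}$ near $0$. Choose real forms $t_i$ of degree $L$ whose squares span the forms of degree $2L$. For small $\eps>0$, the germ $J/q^2-\eps\sum t_i^2$ is non-negative, and hence is a sum of two squares. Replace the two germs by their Taylor polynomials of degree $2L$. The error lies in $\mm^{2L+1}$, so it is a combination of the $t_i^2$ with real coefficients from $\mm$. Thus $J$ is a finite combination of squares of real polynomials $s_i$, each divisible by $q$, whose coefficients are real germs positive at $0$.

Put $r_i=s_i(1+\rho^2)^k$ with $k$ large. By \eqref{decay} the $r_i$ are bounded on $\Pi^2$, and they are real on $I_1$. On a neighbourhood $U\subset I_1$ of $0$ we have
\[
\im f=\sum r_i^2m_i,\qquad m_i\ge c>0,
\]
with real germs $m_i$. By the definition of a margin, we may take $k$ so large that $\im f\ge c\sum|r_i|^2$ almost everywhere outside $U$.

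Let $B_i$ be given by Lemma \ref{cutoff} for $m_i$, and put $f_1=f-\sum r_i^2B_i$. For small $\delta$, the function $\im f_1$ is zero on $I_{\delta^2}$, non-negative on $I_\delta$, and at least $\frac c2\sum|r_i|^2$ almost everywhere else. Let $r$ be the column $(r_i)$, and consider
\[
F(z)=\begin{bmatrix}f_1(z)&r(z)^T\\ r(z)&R\,\rho(z/\delta)\,1\end{bmatrix},\qquad R>0.
\]
On $I_1$ the matrix $\im F$ is block diagonal and non-negative. Outside $I_1$ we have $\im\rho(x/\delta)\ge\frac12$, so $\im F\ge0$ there too when $R$ is large. By the minimum principle $\im F\ge0$ on $\Pi^2$. Since $F$ is analytic at $0$ and Hermitian on $I_{\delta^2}$, it has a regular realization by Proposition \ref{herm}.

The germ $-1/B_i(z)-R\rho(z/\delta)$ has positive imaginary part at $0$. By Proposition \ref{free}, its $n$-jet is that of a function $h_i$ with a regular realization. The function
\[
f_1(z)-\sum_i\frac{r_i(z)^2}{R\rho(z/\delta)+h_i(z)}
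\]
is a Schur complement in $F+\diag(0,h_1,h_2,\dots)$, so it has a regular realization. Its $n$-jet is that of $f_1+\sum r_i^2B_i=f$. On compact subsets of $\Pi^2$ it tends to $f_1$ as $R\to\infty$, because $\im h_i\ge0$. Finally $f_1\to f$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
We may suppose that $f(0)=0$. If $J=0$, apply Proposition \ref{herm} and Lemma \ref{compress}. If $J\ne0$, apply Theorem \ref{opening}, Proposition \ref{withmargin} and Lemma \ref{compress} in turn.
\end{proof}

\section{The criterion and the description of solutions}\label{criterion}

Let $a_0$ be real and let $K$ be a Hankel pair for $a$. Choose vectors $u_\al\in\HH_1\oplus\HH_2$, for $|\al|\le n-1$, such that
\begin{equation}\label{gram}
K_j(\al,\beta)=\ip{P_ju_\beta}{P_ju_\al}
\end{equation}
and the $P_ju_\al$ span $\HH_j$. Put $v=u_0$ and $\xi_\al=P_1u_{\al-e_1}+P_2u_{\al-e_2}$. The matrices in Definition \ref{pair} are then
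\begin{equation}\label{grams}
M=[\ip{u_\beta}{u_\al}],\qquad H=[\ip{u_\beta}{\xi_\al}],\qquad N=[\ip{\xi_\beta}{\xi_\al}].
\end{equation}
Condition (iii) says that $\xi_\al\mapsto u_\al$ defines a linear map on
\[
\mathcal D=\operatorname{span}\{\xi_\al:1\le|\al|\le n-1\},
\]
and (ii) says that this map is dissipative. Write it as $\left[\begin{smallmatrix}A_{11}\\A_{21}\end{smallmatrix}\right]$ with respect to $\mathcal D\oplus\mathcal D^\perp$, and define
\[
A_K=\begin{bmatrix}A_{11}&A_{21}^*\\A_{21}&\ii\end{bmatrix},\qquad f_K(z)=a_0+\ip{Z(1-A_KZ)^{-1}v}{v}.
\]
Note that $\im A_K=\im A_{11}\oplus1\ge0$.

\begin{proof}[Proof of Theorem \ref{main}]
(1) The first assertion is clear. The second follows from Proposition \ref{free}, since the coefficients of order $n+1$ may also be prescribed freely.

(2) By \eqref{recursion} and condition (i), $f_K$ is a solution. Its degree in $z_j$ is at most $\dim\HH_j\le n(n+1)/2$. Conversely, if the problem is solvable, Theorem \ref{approx} provides a solution of the form \eqref{form}. By \eqref{recursion} and \eqref{grams}, its Gram matrices \eqref{gram} form a Hankel pair.

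(3) Suppose that $f_K$ is not real, and write its Cayley transform as $P/Q$ in lowest terms in $\la$. For a suitable monomial, $\omega=\la^\beta\ell^{n+1}(QQ^\sharp-PP^\sharp)$ is a non-zero polynomial. It satisfies $|\omega|\le C(1-|P/Q|)$ almost everywhere on $\T^2$. For small $\eps$, the function $P/Q+\eps\omega$ is therefore the Cayley transform of a second solution.

Now suppose that $f_K$ is real. For a function of the form \eqref{form} and small real $z$, the vector $y=Z(1-AZ)^{-1}v$ is the unique solution of $y=Z(v+Ay)$, and the imaginary part of the function is $\im\ip{Ay}y$. For $f_K$ this quantity is zero, so $y\in\mathcal D$.

Let $f'$ be any solution of the form \eqref{form}, and mark its data and its Hankel pair by primes. Since $K$ is a relative interior point, $K-\eps K'$ is a positive multiple of a Hankel pair for some $\eps>0$. Hence $\eps K_j'\le K_j$ and $\eps\im H'\le\im H$. So $P_ju_\al\mapsto P_j'u_\al'$ defines a linear map $S$ with $SP_j=P_j'S$ and $Sv=v'$. For $\xi\in\mathcal D$ it satisfies
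\[
SA_K\xi=A'S\xi,\qquad \eps\im\ip{A'S\xi}{S\xi}\le\im\ip{A_K\xi}\xi .
\]
It follows that $y'=Sy$, and that $f'$ is real near $0$ on $\R^2$.

Apply Theorem \ref{approx} with arbitrarily large orders in place of $n$. It shows that all Taylor coefficients of every solution are real. Let $\phi_1,\phi_2$ be the Cayley transforms of two solutions. Then $\frac12(\phi_1+\phi_2)$ is the Cayley transform of a third. All three have modulus $1$ on a real neighbourhood of $0$, so $\phi_1=\phi_2$.
\end{proof}

The same construction describes a dense set of solutions.

\begin{corollary}
Let $a_0$ be real. Choose a Hankel pair, enlarge $\HH_1$ and $\HH_2$ to any finite-dimensional spaces, and let $A$ be any dissipative extension of the map $\xi_\al\mapsto u_\al$. Then $a_0+\ip{Z(1-AZ)^{-1}v}v$ solves Problem $\partial CF\Pick_2$. Every solution is a locally uniform limit of solutions of this kind.
\end{corollary}

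\begin{proof}
Combine \eqref{recursion} with Theorem \ref{approx}.
\end{proof}

\section{Three or more variables}\label{three}

A \emph{spectrahedral shadow} is a linear image of the solution set of a linear matrix inequality. By Theorem \ref{main}, the solvable data of a given order with $a_0=0$ form such a set when $d=2$.

\begin{proposition}
If $d\ge3$ and $n\ge6$, the $n$-jets of the functions in $\Pick_d$ which are analytic at $0$ and vanish there do not form a spectrahedral shadow.
\end{proposition}

\begin{proof}
Spectrahedral shadows are preserved by projections, affine sections and closure \cite{GN}. We may therefore take $d=3$ and $n=6$. Let $\Sigma$ be the set of real sextic forms $q$ for which $\sum_j(z_j+z_j^3+2z_j^5)+\ii q(z)$ is one of the jets in question. Every $q\in\Sigma$ is non-negative on $\R^3$. We show that $\Sigma$ contains all positive definite forms. Its closure is then the cone of non-negative ternary sextics, which is not a spectrahedral shadow \cite[Corollary 4.25]{Sch}.

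Given a positive definite $q$, choose $\eps>0$ with $q_1=q-\eps\sum x_j^6\ge0$. Let $h(s)$ be the $(1,1)$ entry of $s(1-sA)^{-1}$, where
\[
A=\begin{bmatrix}0&1&0\\1&0&1\\0&1&\ii\eps\end{bmatrix}.
\]
Then $h\in\Pick_1$ and $h(s)=s+s^3+2s^5+\ii\eps s^6+\cdots$. For real $s$,
\[
\im h(s)=\eps s^6\,|1-2s^2-\ii\eps s(1-s^2)|^{-2}.
\]
Substitute $z_j/(1+z_j^2)$ for the variables of $q_1$. The result is a trigonometric polynomial $\theta$ in $\la$, and $0\le\theta\le C\sum\im h(z_j)$ on $\T^3$. Choose $k$ so that $(\la_1\la_2\la_3)^k\theta$ is a polynomial, and put
\[
\omega=(-\la_1\la_2\la_3)^k\,\frac{\delta}{\delta+3+\la_1+\la_2+\la_3}.
\]
Then $\omega=1$ at the node, and $\re\omega\ge-o(1)$ uniformly on $\T^3$ as $\delta\downarrow0$. For small $\delta$ the function $\sum h(z_j)+\ii\theta\omega$ lies in $\Pick_3$ and has the required jet.
\end{proof}

\section{Conclusion}\label{conclusion}

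Theorem \ref{main} answers in two variables the existence and uniqueness questions that \cite{ALY} answers in one. The one-variable problem for analytic solutions is the special case in which $a_\al=0$ whenever $\al_2>0$. The kernel condition (iii) takes the place of the southeast-minimality condition of \cite{ALY}. As with interior interpolation on the bidisc, the criterion asks for the existence of matrices, and the data need not determine them.

The closest earlier result in two variables is that of Agler and McCarthy \cite{AM}. They use a symmetric operator and Gram matrices of about half the order of the data, and their solutions may be singular at the node. The passage from their matrices to those of Definition \ref{pair} is formal. What is new is the proof that every analytic solution gives rise to such matrices.

Finite contractive realizations of rational Schur functions on the bidisc are known from work of Knese \cite{Kn}, which rests on a two-variable Fej\'er-Riesz theorem (see \cite{DKMV}). We have not used these results, since our starting point is a function that need not be rational.

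We have considered scalar data at a single node, and only analytic solutions. In one variable, non-tangential and analytic solvability are equivalent for real data \cite{ALY2}. Our arguments make no such assertion in two variables, and we have not treated several nodes.

\end{document}
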